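\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cnt}{\operatorname{cnt}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Ball}{\mathcal{X}}
\newcommand{\Near}{\mathcal{N}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\Flip}{\textup{\textsc{Flip}}}
\newcommand{\Parity}{\textup{\textsc{Parity}}}

\title{Succinct Fermions with Sublinear Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fermion encoding stores a state of at most $F$ fermions in $M$ modes in a register of qubits, and implements each operator on $O(1)$ modes by a circuit. The Bravyi--Kitaev encoding needs only $O(\log M)$ gates per operator, but it occupies $M$ qubits, whereas the information-theoretic optimum is $I=\log\sum_{f\le F}\binom Mf$. Carolan and Schaeffer~\cite{CS25} achieved $I+o(I)$ qubits, with $O(I)$ gates when $F=o(M)$ and $O(I^3)$ gates when $F=\Theta(M)$. To our knowledge, every known exact encoding that saves a constant fraction of the qubits spends $\Omega(F)$ gates on a single operator.

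In this paper, we show that this cost is avoidable. Whenever $F$ exceeds a fixed polylogarithm of $M$, we give an exact encoding with $I+o(I)$ qubits and
\[
  \sqrt F\cdot\poly\log M
\]
gates per operator. When $F=\Theta(M)$, we further reduce the number of gates to $M^{1/3}\poly\log M$. The circuits have polylogarithmic depth and use no random-access gates. Our main tool is a variant of the \emph{adapters} of Li, Liang, Yu and Zhou~\cite{LLYZ23} whose access pattern is independent of the stored data. We also observe that no linear encoding on fewer than $M$ qubits can use $o(F)$ gates.
\end{abstract}

\section{Introduction}

Fermion encodings specify how the state of a fermionic system is stored in qubits, and which circuits carry out its operators. A system with $M$ modes has one basis state for each occupation string $x\in\{0,1\}^M$. The Jordan--Wigner~\cite{JW28} and Bravyi--Kitaev~\cite{BK02} encodings accordingly use $M$ qubits, and the latter implements an operator on $O(1)$ modes with $O(\log M)$ gates. However, the Hamiltonians of chemistry and of many lattice models conserve the number of particles. With at most $F$ particles, the information-theoretic optimum drops to
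\[
  I=\log\sum_{f=0}^{F}\binom Mf
\]
qubits.\footnote{Logarithms are binary. We always have $F\le I\le M$. For $F\le M/2$, the quantity $I$ is within $\log(F+1)$ of the other common benchmark $\log\binom MF$.} This saves a constant fraction of the qubits when $F/M$ is a constant below $1/2$, and almost all of them when $F=o(M)$.

Many encodings take advantage of this saving~\cite{BGMT17,SW18,KFHM22,STH22,CS25}. Kirby, Fuller, Hadfield and Mezzacapo~\cite{KFHM22} use $F^2\poly\log M$ qubits and gates. Carolan and Schaeffer~\cite{CS25} recast the task as a problem about succinct data structures, and obtained two encodings of nearly optimal size. For $F=o(M)$, they use $I+o(I)$ qubits, $O(I)$ gates and $O(\log M\log\log M)$ depth. For $F=\Theta(M)$, they use $I+O(1)$ qubits and $O(I^3)$ gates.

All these constructions pay for compression with $\Omega(F)$ gates per operator, and it is natural to ask whether they have to. Classical succinct data structures are far faster, but they decide where to look by examining what they have read. A circuit is fixed before it sees its input. Hence, one fixed set of qubits must suffice to update a mode in \emph{every} configuration, including those in which the particles crowd around that mode.\footnote{If the encoding may fail on a small fraction of the configurations, one can group the modes at random and compress each group separately. This paper concerns exact encodings, which are correct on every state.}

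In this paper, we answer the question in the negative. We develop a way to pack variable-length data into nearly optimal space with short, fixed access patterns, and we derive succinct fermion encodings from it.

\subsection{Our results}

Our main result is that an asymptotically optimal number of qubits is compatible with polynomially fewer than $F$ gates.

\begin{theorem}[Informal version of Theorem~\ref{thm:fermion}]
There is a constant $C$ such that, for every $F\ge\log^C M$, states of at most $F$ fermions in $M$ modes can be encoded exactly in $I+o(I)$ qubits, and each unitary on $O(1)$ modes takes $\sqrt F\poly\log M$ gates and $\poly\log M$ depth. If $F=\Theta(M)$, then $M^{1/3}\poly\log M$ gates suffice.
\end{theorem}

The qubit count includes all workspace. The unitaries covered include the Majorana operators, and the rotations generated by hopping and interaction terms that make up a Trotter step. As in~\cite{CS25}, a gate may act on qubits at any distance. We improve the gate counts of~\cite{CS25} polynomially in both of their regimes. In exchange, our depth is a larger polylogarithm than in their first encoding, and our redundancy is larger than in their second.

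\paragraph{Sparse quantum circuits.}
The same construction compresses any $M$-qubit computation whose state stays supported on strings of weight at most $F$. Buhrman, Loff, Patro and Speelman~\cite{BLPS22} showed how to simulate such a computation approximately in $O(F\log M)$ qubits, using quantum random-access gates. We obtain an exact simulation in $I+o(I)$ qubits with ordinary gates, at an overhead of $\sqrt F\poly\log M$ per gate.

\paragraph{Linear encodings.}
Several earlier encodings store a linear function of $x$ over $\mathbb F_2$~\cite{BGMT17,KFHM22}. A short argument shows that such an encoding must touch more than $F$ qubits for some operator as soon as it saves one qubit. Thus, nonlinearity is necessary for our bounds.

\paragraph{What remains open.}
We do not prove that the exponents $1/2$ and $1/3$ are optimal. Also, our circuits contain hash values whose existence is shown by the probabilistic method, and we do not know an explicit choice with the same bounds. These values are fixed once, and the resulting circuits make no error on any state.

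\subsection{Technical Contribution}

A natural way to compress $x$ is to cut the modes into intervals and encode each interval separately. The encodings add up to about $I$ bits, but their individual lengths depend on $x$. Reserving the maximum length for each of them loses the compression. Concatenating them forces an update to shift everything that follows.

Li, Liang, Yu and Zhou~\cite{LLYZ23} overcame this difficulty on the word RAM with \emph{adapters}. An adapter names each word by its component and its position in that component, and places the words in memory by hashing these names. The layout depends only on the current lengths, so it needs no pointers and remembers no history. This is what a quantum encoding requires: two sequences of updates that reach the same $x$ can interfere only if they produce the same memory state (see, e.g.,~\cite{Amb07}). However, the locations that an adapter accesses depend on the lengths, and a circuit would have to touch all locations that could be accessed.

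Our main technical contribution is an \emph{oblivious adapter}, which keeps the canonical layout and also has a fixed access pattern. It hashes the words into buckets of polylogarithmic size, and sends the words that do not fit to a common stash. Stashes are familiar from hashing~\cite{KMW09,ANS10}, where they are small with high probability. Here we need a bound for all inputs. The point is that each component occupies a \emph{prefix} of its possible words. Hence, with $K$ nonempty components, the set of occupied names is described by $K$ lengths, however many words there are. A union bound over these descriptions gives one hash function whose stash always has $K\poly\log M$ words.\footnote{Union bounds over all inputs are used in a similar spirit for membership~\cite{BMRV02} and for memoryless task assignment~\cite{BKPTW22}.} A component of at most $L$ words can then be accessed through $(L+K)\poly\log M$ fixed locations.

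To apply the adapter, we cut the modes into about $\sqrt F$ intervals of at most $\sqrt F$ particles each. The intervals depend on $x$, but they come from a fixed binary tree, so only $O(\log M)$ of the possible intervals matter to any one mode. This gives the bound $\sqrt F$.

When $F=\Theta(M)$, we instead use intervals of polylogarithmic length. The stash then becomes a long sparse array, which we store in a separate structure with three levels. An update to that structure can displace about $M^{1/3}$ entries, and can require decoding a table of about the same size. We arrange for these two costs to add rather than multiply.

\subsection{An Overview of Adapters and Fermionic Operators}

\paragraph{Adapters.}
A \emph{virtual memory} (VM) is an array of words whose length may change. The adapter of~\cite{LLYZ23} stores two VMs of lengths $\ell_1,\ell_2$ in exactly $\ell_1+\ell_2$ words. It hashes words and locations to a circle, matches neighbors, and repeats on whatever is left. Changing a length by one relocates $O(\log(\ell_1+\ell_2))$ words. Applied along a tree whose nodes are labeled with counts, it yields succinct data structures that are strongly history-independent in the sense of~\cite{NT01}. Later work extended adapters to more VMs~\cite{LLYZ24} and used them in search trees~\cite{KLZ26}. We take from this line of work the VMs, the canonical layout by hashing, and the tree of counts. Our stash replaces all matching rounds after the first.

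\paragraph{Fermionic operators.}
The annihilation operators $a_1,\dots,a_M$ satisfy $a_ia_j+a_ja_i=0$ and $a_ia_j^\dagger+a_j^\dagger a_i=\mathbf 1[i=j]$. The basis state of an occupation string is $\ket x=(a_1^\dagger)^{x_1}\cdots(a_M^\dagger)^{x_M}\ket{\mathrm{vac}}$. Creating or removing a particle in mode $j$ flips $x_j$ and contributes the sign $(-1)^{x_1+\dots+x_{j-1}}$. Therefore, following~\cite{CS25}, we study data structures for the set
\[
  \Ball=\{x\in\{0,1\}^M:|x|\le F\}
\]
that support two operations:
\begin{itemize}
\item $\Flip(j)$: replace $x$ by $x\oplus e_j$, provided that the result is in $\Ball$.
\item $\Parity(j)$: return $x_1\oplus\dots\oplus x_j$.
\end{itemize}
Two parity queries determine $x_j$. We call the ones of $x$ its \emph{particles}.

\subsection{Organization}
Section~\ref{sec:adapter} defines oblivious data structures and constructs our adapter. Section~\ref{sec:tree} uses it to achieve cost about $\sqrt F$, and Section~\ref{sec:dense} achieves cost about $M^{1/3}$. These three sections are entirely classical. Section~\ref{sec:app} derives the quantum results, and Section~\ref{sec:lb} proves the lower bound for linear encodings.

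\section{Oblivious Adapters}\label{sec:adapter}

In this section, we show how to store many VMs in little more than their total length, so that each of them is accessed through a fixed set of locations. We begin with the model.

\subsection{Oblivious Memory Model}

Throughout the paper, $M\ge2$, $1\le F\le M$ and $\eps\in(0,1]$. We write
\[
  \lambda=\eps^{-1}\log(4M),\qquad \tO(t)=t\cdot\lambda^{O(1)},\qquad H=\lceil\log M\rceil,\qquad \delta=\eps/C_0,
\]
where $C_0$ is a sufficiently large absolute constant. A computation has \emph{cost} $\tO(g)$ if it is performed by a Boolean circuit of bounded fan-in, size $\tO(g)$ and depth $\tO(1)$.

\begin{definition}
An \emph{oblivious data structure} of size $q$ assigns a string $E(x)\in\{0,1\}^q$ to each instance $x$. Each operation comes with a set $Q\subseteq[q]$ and a circuit, neither of which depends on $x$.
\begin{itemize}
\item For a query, the circuit computes the answer from $E(x)|_Q$.
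\item For an update from $x$ to $x'$, the strings $E(x)$ and $E(x')$ agree outside $Q$, and the circuit computes $E(x')|_Q$ from $E(x)|_Q$ and any data to be written.
\end{itemize}
The cost of the operation is the cost of its circuit.
\end{definition}

The set and the circuit may depend on the index of the operation, such as $j$ in $\Flip(j)$. In particular, any hash value determined by this index can be built into the circuit.

A \emph{record} is a string of $\tO(1)$ bits. Lists of records are padded with blanks to a fixed length. We use the following standard facts, for lists of length $t$ with $\log t=\tO(1)$.
\begin{enumerate}
\item A polynomial-time computation on $\tO(1)$ bits has cost $\tO(1)$.
\item Sorting $t$ records, stably if desired, has cost $\tO(t)$~\cite{Bat68}.
\item Adding up the records that share a key, and handing the sum to each of them, has cost $\tO(t)$, by sorting and prefix sums~\cite{LF80}.
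\end{enumerate}
Consequently, within cost $\tO(t)$ we can also remove blanks or duplicates, take unions and differences of lists, and perform $t$ lookups in a table of $t$ entries.

\subsection{Multi-Way Oblivious Adapters}

Suppose there are $N$ VMs, and the $v$-th one holds $\ell_v$ words of $W$ bits. Given positive integers $K,L,S$, we call the length vector $(\ell_v)$ \emph{admissible} if at most $K$ lengths are nonzero, each is at most $L$, and their sum is at most $S$. Let
\[
  b=\lceil\log(4NLS)\rceil,\qquad B=\lceil 6b/\delta^2\rceil,\qquad m=\lceil(1+\delta)S/B\rceil .
\]
We assume that $W$, $b$ and $\log K$ are $\tO(1)$. Note that $m\le S\le 2^b/4$.

\begin{lemma}\label{lem:adapter}
VMs with admissible lengths can be stored in an oblivious data structure of size
\[
  \bigl((1+\delta)S+(K+2)B\bigr)\cdot(W+4b).
\]
For any fixed set of $\tO(1)$ VMs, reading their contents has cost $\tO(L+K)$. So does replacing their contents, provided that the new lengths are admissible.
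\end{lemma}

The pair $(v,t)\in[N]\times[L]$ is the \emph{name} of the $t$-th word of VM $v$, and it is \emph{occupied} if $t\le\ell_v$. A function $h:[N]\times[L]\to[m]$ sends the names to $m$ \emph{buckets}. Each bucket keeps its $B$ lexicographically smallest occupied names, and its other occupied names \emph{overflow}. The proof of Lemma~\ref{lem:adapter} has two steps. We first find a function with little overflow on all inputs, and then describe the circuits.

\begin{lemma}\label{lem:hash}
There is a function $h$ such that
\begin{enumerate}
\item[(a)] for every admissible length vector, at most $(K+1)B$ names overflow;
\item[(b)] at most $6B\lceil NL/S\rceil$ names, occupied or not, are sent to any one bucket.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $h$ uniformly at random. Fix an admissible length vector. If (a) fails for it and $k\ge1$ buckets have overflow, then these buckets receive at least $y=(k+K+1)B$ occupied names. For a fixed set of $k$ buckets, the expected number of occupied names it receives is at most $kS/m\le y/(1+\delta)$. By the Chernoff bound, it receives at least $y$ with probability at most
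\[
  \exp(-\delta^2y/6)\le 2^{-b(k+K+1)} .
\]
There are at most $(NL+1)^K\le2^{bK}$ admissible length vectors and at most $m^k$ sets of $k$ buckets. Hence, (a) fails with probability at most $2^{-b}\sum_{k\ge1}(m2^{-b})^k\le 2^{-b}/3$.

For (b), the bound $y'=6B\lceil NL/S\rceil$ is at least six times the expectation $NL/m$. A fixed bucket therefore exceeds it with probability at most $2^{-y'}\le2^{-2b}$. Summing over the buckets, (b) fails with probability at most $2^{-b}/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:adapter}]
Each occupied name $(v,t)$ gives a record consisting of $h(v,t)$, $v$, $t$ and the word itself. Together with a bit that distinguishes it from a blank, it fits in $W+4b$ bits. Each bucket has $B$ slots, which hold the records it keeps in sorted order. The overflowing records are held in a \emph{stash} of $(K+1)B$ slots, sorted by $(h(v,t),v,t)$. This string depends only on the contents of the VMs. Its size is as claimed, because $mB\le(1+\delta)S+B$.

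Fix a set $\Near$ of $\tO(1)$ VMs, and let $J=\{h(v,t):v\in\Near,\ t\in[L]\}$. We access the stash and the buckets in $J$, which have $\tO(L+K)$ slots in total. They contain every record that is hashed into $J$. Thus, each VM in $\Near$ can be read by selecting its records and sorting them.

To replace the contents, observe that a bucket outside $J$ has the same records before and after the update, so it keeps the same ones. Collect the accessed records, discard those of $\Near$, and add the new records of $\Near$, whose hash values are built into the circuit. For each bucket in $J$, add one marker and $B$ blanks. Sort by bucket, placing within each bucket first the marker, then the records by name, and then these blanks. The $B$ entries after each marker are the new contents of its bucket, and an entry can recognize this by inspecting its $B$ predecessors. The remaining records, in order, form the new stash; they fit by Lemma~\ref{lem:hash}(a). One more stable sort moves everything to its output position.
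\end{proof}

\section{Oblivious Succinct Bit Arrays}\label{sec:tree}

In this section, we combine the adapter with a tree of counts to store $x$.

\begin{theorem}\label{thm:sqrt}
There is an oblivious data structure for $\Ball$ of size $(1+\eps)I+\tO(\sqrt F)$ in which \Flip{} and \Parity{} have cost $\tO(\sqrt F)$.
\end{theorem}

We use a fixed binary tree whose nodes are intervals of modes. The root is $[M]$, and an interval with more than one mode is split into two halves whose sizes differ by at most one. The tree has fewer than $2M$ nodes and height $H$. Let $\cnt(u)$ be the number of particles in node $u$.

\begin{definition}
For a node $v$ and an integer $t\ge1$, the \emph{$t$-parts} of $v$ are the nodes $u$ in the subtree of $v$ such that $1\le\cnt(u)\le t$, and either $u=v$ or the parent of $u$ has more than $t$ particles.
\end{definition}

\begin{claim}\label{clm:parts}
The $t$-parts of $v$ are disjoint and contain all particles of $v$. There are at most $1+2H\cnt(v)/t$ of them.
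\end{claim}

\begin{proof}
Counts do not increase along a path from $v$ to a leaf. Hence, the path to any particle meets exactly one $t$-part, namely its first node with count at most $t$. Since every part contains a particle, no part contains another. At each depth, at most $\cnt(v)/t$ nodes of the subtree have count greater than $t$, and none of them is a leaf. Every part other than $v$ is a child of such a node.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sqrt}}

We apply this decomposition at two scales. The larger scale balances the two terms in the cost of the adapter. The smaller one lets us compress with small circuits. Set
\[
  \tau=\lceil\sqrt F\rceil,\qquad K=\lfloor1+2HF/\tau\rfloor,\qquad c=\lceil H/\delta\rceil,\qquad \sigma=\lceil2Hc/\delta\rceil .
\]
The $\tau$-parts of the root are called \emph{pieces}, and the $\sigma$-parts of a piece are called its \emph{fragments}. By Claim~\ref{clm:parts}, there are at most $K=\tO(\sqrt F)$ pieces and at most $K+\delta F/c$ fragments in total.

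\paragraph{Step 1: Header.}
We store the sorted list of pairs $(v,\cnt(v))$ over all pieces $v$. It takes $O(KH)$ bits, and every operation accesses all of it.

\paragraph{Step 2: Encode the pieces.}
Let $u$ be a fragment, and let $Z_u=\binom{|u|}{\cnt(u)}$. Its set of particles is specified by an index in $\{0,\dots,Z_u-1\}$. Enumerative coding~\cite{Cov73} converts between the set and the index in time $\poly(\sigma,H)$. We cut the index into $\max\{1,\lceil(\log Z_u)/c\rceil\}$ chunks of $c$ bits, and attach $u$ and $\cnt(u)$ to each chunk. This gives words of $W=c+O(H)$ bits. The encoding of a piece is the list of the words of its fragments, from left to right.

Since $\log Z_u\le H\cnt(u)\le c\cnt(u)$, a fragment has at most $\cnt(u)$ words. Hence, a piece has at most $\tau$ words. The fragments are disjoint, so $\prod_uZ_u\le\binom M{|x|}\le2^I$. Using $F\le I$, the total number of words is at most
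\[
  \sum_u\Bigl(\frac{\log Z_u}{c}+1\Bigr)\le\frac Ic+K+\frac{\delta F}{c}\le S,
  \qquad\text{where } S=\Bigl\lceil\frac{(1+\delta)I}{c}\Bigr\rceil+K .
\]

\paragraph{Step 3: Adapter.}
Every node of the tree gets a VM. It holds the encoding of the node if the node is a piece, and is empty otherwise. We store these VMs by Lemma~\ref{lem:adapter}, with $N=2M$, $L=\tau$, and $K,S$ as above. Here $b=O(H)$, so $W+4b=(1+O(\delta))c$. The total size, including the header, is
\[
  (1+O(\delta))\,cS+\tO(K)=(1+O(\delta))I+\tO(\sqrt F),
\]
as required.

\begin{claim}\label{clm:convert}
Converting between the sorted list of particles of a piece $v$ and its encoding has cost $\tO(\tau)$ in either direction.
\end{claim}

\begin{proof}
To encode, let each particle inspect the $\sigma$ entries on either side of it in the list. The particles of any node are consecutive in the list. Thus, a node containing this particle has more than $\sigma$ particles if and only if the window shows more than $\sigma$ of them. Otherwise, the window shows all of them. At cost $\tO(1)$, the particle can therefore find its fragment, the particles of that fragment, and its own rank $r$ among them. It outputs the $r$-th word of the fragment, if there is one. Removing blanks gives the encoding.

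To decode, the first word of each fragment inspects the next $\sigma$ words and outputs the at most $\sigma$ particles of the fragment. We then sort the outputs.
\end{proof}

\paragraph{Query algorithm.}
Fix a mode $j$. Let $\Near$ consist of the nodes on the path from the root to $j$, together with their siblings. This set has at most $2H+1$ nodes and does not depend on $x$. Call a piece \emph{far} if it is not in $\Near$. A far piece lies strictly inside one of the siblings. Hence, it does not contain $j$, and it is either contained in or disjoint from each node of $\Near$.

We read the header and the VMs of $\Near$, and decode the latter by Claim~\ref{clm:convert}. This gives the set $X$ of all particles outside the far pieces. The number of particles in $[j]$ is $|X\cap[j]|$ plus the counts of the far pieces to the left of $j$. This answers $\Parity(j)$ at cost $\tO(\tau+K)$.

\paragraph{Update algorithm.}
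Flipping $x_j$ changes only the counts on the path to $j$. Whether a node is a piece depends only on its own count and that of its parent. Therefore, the far pieces and their contents are the same before and after the update.

We recover $X$ as above and let $X'=X\,\triangle\,\{j\}$. The new count of a node $v\in\Near$ is $|X'\cap v|$ plus the counts of the far pieces inside $v$. The parent of each non-root node of $\Near$ is again in $\Near$, so these counts determine which nodes of $\Near$ are now pieces. Such a node $v$ contains no far piece, and its particles are exactly $X'\cap v$. We encode these sets, replace the VMs of $\Near$ in one adapter operation, and update the header. The new lengths are admissible because $x\oplus e_j\in\Ball$. The cost is again $\tO(\tau+K)=\tO(\sqrt F)$, which proves the theorem. \qed

\section{Going Below the Square Root}\label{sec:dense}

The square root in Theorem~\ref{thm:sqrt} comes from reading the whole stash: shorter VMs mean more VMs, and hence a larger stash. In this section, we give the stash an access structure of its own. The redundancy is now measured against $M$, which is appropriate when $F=\Theta(M)$.

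\begin{theorem}\label{thm:cube}
There is an oblivious data structure for $\Ball$ of size $I+\eps M+\tO(M^{2/3})$ in which \Flip{} and \Parity{} have cost $\tO(M^{1/3})$.
\end{theorem}

The stash will be so sparse that we can afford to waste a polylogarithmic factor on it. Thus, the following lemma is all that we need.

\begin{lemma}\label{lem:sparse}
Let $2\le n\le8M$ and $f\ge1$. The strings $z\in\{0,1\}^n$ with $|z|\le f$ have an oblivious data structure of size $O((f+n^{2/3})\log^5n)$ in which reading or flipping a bit has cost $\tO(n^{1/3})$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:sparse}}

We may assume $f\le n$. We call an index $i$ \emph{present} if $z_i=1$. Let
\[
  k=\lceil n^{1/3}\rceil,\qquad d=\lceil\log n\rceil+2,\qquad C=2dk .
\]
The construction has two ingredients. The first is a family of partitions of $[n]$ with the property of a disperser: few indices can lie in a chosen half of every partition.

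\begin{claim}\label{clm:disperse}
There are functions $h_1,\dots,h_d:[n]\to[k]$ such that
\begin{enumerate}
\item[(a)] for all $p\ne p'$ and $a,a'\in[k]$, at most $12k$ indices $i$ have $h_p(i)=a$ and $h_{p'}(i)=a'$;
\item[(b)] for every $p$ and all sets $T_{p'}\subseteq[k]$ of size at most $k/2$, given for $p'\ne p$, at most $C$ indices $i$ satisfy $h_{p'}(i)\in T_{p'}$ for all $p'\ne p$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose the functions independently and uniformly. Each set in (a) has expected size $n/k^2\le k$, so (a) fails with probability at most $d^2k^2\,2^{-12k}<1/2$. For a fixed choice in (b), each index qualifies independently with probability at most $2^{1-d}\le1/(2n)$. Hence, $C$ indices qualify with probability at most $\binom nC(2n)^{-C}\le2^{-C}$. There are at most $d\,2^{dk}$ choices, so (b) fails with probability at most $d\,2^{-dk}<1/2$.
\end{proof}

We call $(h_1(i),\dots,h_d(i))$ the \emph{label} of $i$. The second ingredient is an invertible Bloom lookup table~\cite{GM11}, made correct on all inputs by the unique-neighbor argument of expander codes~\cite{SS96}.

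\begin{claim}\label{clm:sketch}
For every capacity $D\ge1$ with $D=O(n)$, there is a map from sets $P\subseteq[n]$ of any size to \emph{sketches} of $O(D\log^3n)$ bits with the following properties.
\begin{enumerate}
\item[(a)] Adding or removing a fixed index adds or subtracts fixed values in $d$ fixed cells.
\item[(b)] If $|P|\le D$, then the list of indices in $P$, with their labels, can be recovered at cost $\tO(D)$.
\end{enumerate}
\end{claim}

\begin{proof}
Take $256Dd$ cells, and let each index send $d$ edges to independent uniform cells. Expose the $ds$ edges of a set of $s\le D$ indices one at a time. Each hits an earlier cell with probability at most $2^{-8}$. Hence, at least $ds/4$ of them do so with probability at most $2^{ds}2^{-2ds}=2^{-ds}$. Since $\sum_{s\ge1}n^s2^{-ds}<1$, we can fix the edges so that every set of $s\le D$ indices reaches at least $3ds/4$ cells.

The record of an index consists of the index, its label and its $d$ cells, and has $O(\log^2n)$ bits. A cell stores the number of edges it receives from $P$, and the XOR of the records over these edges. This gives the size and (a).

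If $|P|\le D$, then at least $2\cdot3d|P|/4-d|P|=d|P|/2$ cells receive exactly one edge. These cells reveal the records of at least half of $P$. We remove duplicates and subtract the revealed records from the cells that they list, at cost $\tO(D)$. After $\lceil\log D\rceil+1$ such rounds, nothing is left.
\end{proof}

\paragraph{Regions and flags.}
A \emph{large region} is a set $\{i:h_p(i)=a\}$. A \emph{small region} is a set $\{i:h_p(i)=a,\ h_{p'}(i)=a'\}$ with $p<p'$. Each index lies in $d$ large regions and fewer than $d^2$ small ones. A large region is \emph{flagged} if it has more than $2f/k$ present indices. A small region is \emph{flagged} if it has more than $\theta=4f/k^2$ present indices.

An index is \emph{crowded} if it is present and all its small regions are flagged. It is \emph{stranded} if it is crowded and all its large regions are flagged as well. The flags count present indices, and not crowded ones. Hence, flipping $z_j$ can change only the flags of the regions that contain $j$.

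\begin{claim}\label{clm:few}
An unflagged large region has at most $C$ crowded indices. There are at most $C$ stranded indices in total.
\end{claim}

\begin{proof}
Let $V=\{i:h_p(i)=a\}$ be unflagged. For each $p'\ne p$, the function $h_{p'}$ splits $V$ into $k$ small regions. At most $(2f/k)/\theta=k/2$ of them are flagged. Apply Claim~\ref{clm:disperse}(b), with $T_{p'}$ the set of values of $h_{p'}$ on these flagged regions. For the second statement, each $h_{p'}$ has at most $k/2$ flagged large regions, and we apply the same claim to them.
\end{proof}

\paragraph{Representation.}
We store the following, all of which is determined by $z$.
\begin{itemize}
\item For every region, a counter of its present indices.
\item For every small region, a sketch of its present indices, with capacity $\lfloor\theta\rfloor+1=O(k)$.
\item For every large region, a sketch of its crowded indices, with capacity $C$.
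\item The sorted list of stranded indices with their labels, in $C$ slots.
\end{itemize}
A sketch is maintained even while it is over capacity, and the counters tell us when it is safe to decode. The sketches of the small regions take $O(d^2k^2(\theta+1)\log^3n)=O((f+k^2)\log^5n)$ bits. Everything else takes $O(k^2\log^5n)$ bits.

\paragraph{Query algorithm.}
To read $z_j$, we access the counters and sketches of the regions containing $j$, and the stranded list. If one of the small regions is unflagged, its sketch gives the answer. Otherwise, $j$ is present if and only if it is crowded. In that case, if one of the large regions is unflagged, its sketch gives the answer by Claim~\ref{clm:few}. Otherwise, $j$ is present if and only if it is stranded. The circuit runs all these decoders and selects a valid result, at cost $\tO(k)$.

\paragraph{Update algorithm.}
To flip $z_j$, we first read it. We compute the new counters of the regions containing $j$, and the new sketches of the small regions containing $j$. It remains to update the other two parts.

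Let $Y$ be the union of the small regions containing $j$. This is a fixed set of $\tO(k)$ indices, by Claim~\ref{clm:disperse}(a). An index $i\ne j$ can become or cease to be crowded only if it is present and lies in a small region whose flag changes. Such a region contains $j$, and it has at most $\lfloor\theta\rfloor+1$ present indices both before and after the update. Thus, we can decode its sketch. For every $i\in Y$, we now look up $i$ in the decoded lists and inspect the old and new counters of its small regions. These counters are at fixed locations. This tells us which indices, including $j$ itself, become or cease to be crowded.

Each such index is added to or removed from the sketches of its $d$ large regions. By Claim~\ref{clm:sketch}(a), this involves $d^2$ fixed cells for each $i\in Y$, and requires no decoding. Contributions to the same cell are summed by a fixed tree of adders. The cost so far is $\tO(k)$.

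Finally, consider an index that is stranded after the update. Either it was already stranded, or it has just become crowded, or it was crowded and lay in an unflagged large region that has just become flagged. In the last case, that region contains $j$, and its old sketch can be decoded by Claim~\ref{clm:few}. Therefore, we take the union of three lists: the old stranded indices, the newly crowded indices, and the previously crowded indices of the previously unflagged large regions containing $j$. From these $\tO(k)$ candidates, we remove those that have ceased to be crowded. We then use their labels to look up the new flags of their large regions, reading all $dk$ counters of the large regions for this purpose. The candidates whose large regions are all flagged form the new stranded list. This step also costs $\tO(k)$, and the lemma follows. \qed

\subsection{Proof of Theorem~\ref{thm:cube}}

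Let $c=\lceil H/\delta\rceil$ and $s=\lceil H^7/\delta^4\rceil$. If $s>M$, then $M=\tO(1)$ and we store $x$ directly. Otherwise, we cut the modes into $N=\lceil M/s\rceil\le2M/s$ \emph{blocks} of at most $s$ consecutive modes.

\paragraph{Blocks.}
We store the number of particles in each block explicitly. We also store a balanced binary tree over the blocks, in which every node holds the parity of the number of particles below it, as in~\cite{BK02}. These take $O(NH)=O(\delta M)$ bits.

Given its count, a block is specified by its enumerative index. We cut the index into words of $W=c$ bits and put them in a VM. Each VM has at most $L=\lceil s/c\rceil$ words, and there are at most $I/c+N$ words in total. We apply Lemma~\ref{lem:hash} with
\[
  K=N,\qquad S=\lceil(I+\delta M)/c\rceil+N .
\]
Here $b=O(H)$ and $B=O(H/\delta^2)$. The buckets are stored as in the proof of Lemma~\ref{lem:adapter}, and take
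\[
  \bigl((1+\delta)S+B\bigr)(c+4b)=I+O(\delta M)+\tO(1)
\]
bits. Since $NL\le4M/c$, we have $NL/S\le4/\delta$. By Lemma~\ref{lem:hash}(b), only $\tO(1)$ names are sent to each bucket.

\paragraph{The stash.}
We represent the overflow by a string $z$ with $c+1$ bits for each name. These bits are zero unless the name overflows, in which case they are a one followed by the word. The length of $z$ is $n=NL(c+1)\le8M$. By Lemma~\ref{lem:hash}(a), its weight is at most
\[
  (N+1)B(c+1)=O\Bigl(\frac Ms\cdot\frac{H^2}{\delta^3}\Bigr)=O\Bigl(\frac{\delta M}{H^5}\Bigr).
\]
Hence, Lemma~\ref{lem:sparse} stores $z$ in $O(\delta M)+\tO(M^{2/3})$ bits. The total size is as claimed.

\paragraph{Operations.}
For a mode $j$ in block $v$, we read the count of $v$, the $L$ buckets $h(v,t)$, and the bits of $z$ that belong to all names sent to these buckets. This is a fixed set of $\tO(1)$ bits of $z$. We thereby learn every word hashed to these buckets, and can decode the block. Together with $O(H)$ bits of the parity tree, this answers $\Parity(j)$.

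For $\Flip(j)$, we re-encode the block, and recompute its count, the parities above it, and the contents and overflow of these buckets. The other buckets are unaffected. To update $z$, we first clear the bits that must be cleared and then set those that must be set, so that its weight never exceeds the bound. Each of these steps runs a circuit from Lemma~\ref{lem:sparse} and keeps its output only if the flip is needed. There are $\tO(1)$ steps, so the cost is $\tO(M^{1/3})$. \qed

\section{Applications}\label{sec:app}

An oblivious data structure can be run in superposition. Because its memory state is a function of $x$, an update can erase the old state and leave no garbage. This is the usual method of reversible computation~\cite{Ben73}.

\begin{lemma}\label{lem:reversible}
Suppose that \Flip{} and \Parity{} have cost $\tO(g)$ in an oblivious data structure $E$ for $\Ball$. For $y\in\{0,1\}$ and every $j$, the maps
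\begin{align*}
  \ket y\ket{E(x)}&\mapsto\ket{y\oplus x_1\oplus\dots\oplus x_j}\ket{E(x)},\\
  \ket y\ket{E(x)}&\mapsto\ket y\ket{E(x\oplus ye_j)}\qquad\text{whenever }x\oplus ye_j\in\Ball
\end{align*}
have circuits of $\tO(g)$ NOT, CNOT and Toffoli gates and depth $\tO(1)$. They use $\tO(g)$ workspace qubits, which start and end in $\ket0$.
\end{lemma}

\begin{proof}
The output of a Boolean circuit can be XORed into a register by computing every gate into a fresh qubit, copying the output, and undoing the computation. Fan-out is implemented by trees of CNOT gates. This gives the first map.

For the second, let $u=E(x)|_Q$ and $u'=E(x\oplus ye_j)|_Q$, where $Q$ is the set accessed by $\Flip(j)$. There is a circuit of cost $\tO(g)$ that computes $u'$ from $(y,u)$. The same circuit computes $u$ from $(y,u')$, since flipping twice restores $x$. We use it twice and then swap the registers:
\[
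  \ket u\ket0\mapsto\ket u\ket{u'}\mapsto\ket0\ket{u'}\mapsto\ket{u'}\ket0. \qedhere
\]
\end{proof}

\subsection{Fermion Encodings}

Let $\mathcal H$ be the span of the states $\ket x$ with $x\in\Ball$. A \emph{unitary on $k$ modes} is a unitary that is a polynomial in the creation and annihilation operators of these modes.

\begin{theorem}\label{thm:fermion}
Fix a constant $k$. For all $M\ge2$, $1\le F\le M$ and $\eps\in(0,1]$, and for each of the choices
\begin{enumerate}
\item[(a)] $q=(1+\eps)I+\tO(1)$ and $g=\sqrt F$,
\item[(b)] $q=I+\eps M+\tO(1)$ and $g=M^{1/3}$,
\end{enumerate}
there is an isometry $\Enc$ from $\mathcal H$ to at most $q$ qubits with the following property. For every unitary $U$ on at most $k$ modes, there is a circuit on these qubits, with $\tO(g)$ gates and depth $\tO(1)$, that maps $\Enc\psi$ to $\Enc U\psi$ whenever $\psi\in\mathcal H$ and $U\psi\in\mathcal H$.
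\end{theorem}

For a unitary that conserves the number of particles, the condition $U\psi\in\mathcal H$ is automatic. Taking $\eps=1/\log M$ gives the statement in the introduction.

\begin{proof}
Let $E$ be the data structure of Theorem~\ref{thm:sqrt} or Theorem~\ref{thm:cube}, applied with $\eps/2$. Define $\Enc\ket x=\ket{E(x)}\ket{0\cdots0}$, where the second register is the workspace of Lemma~\ref{lem:reversible} together with $k+1$ further qubits. The map $E$ is injective because parity queries determine $x$, so $\Enc$ is an isometry. The bounds on $q$ follow from the weighted AM--GM inequality, which gives $\tO(\sqrt F)\le\eps F/2+\tO(1)$ and $\tO(M^{2/3})\le\eps M/2+\tO(1)$.

Suppose that $U$ acts on the modes $j_1<\dots<j_k$; fewer modes are handled in the same way. For a string $x$, let $y=(x_{j_1},\dots,x_{j_k})$, and let $x'$ be $x$ with these positions cleared. Define
\[
  \ket{y;x'}=(a_{j_1}^\dagger)^{y_1}\cdots(a_{j_k}^\dagger)^{y_k}\ket{x'} .
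\]
Moving these creation operators to their places in the product that defines $\ket x$ gives
\[
  \ket x=s(x)\ket{y;x'},\qquad s(x)=(-1)^{\sum_{r}y_r(x'_1+\dots+x'_{j_r})} .
\]
Each $a_{j_r}$ annihilates $\ket{x'}$. Hence, in the orthonormal basis $\ket{y;x'}$, the operator $U$ acts only on $y$, by a $2^k\times2^k$ unitary matrix $\widehat U$ that does not depend on $x'$.

We construct a circuit $A$ that maps $\ket{0^k}\ket{E(x)}$ to $s(x)\ket y\ket{E(x')}$ for every $x\in\Ball$. For each $r$, it copies $x_{j_r}$ into the $r$-th extra qubit by two parity queries, and applies $\Flip(j_r)$ controlled on that qubit. This only removes particles, so every intermediate string is in $\Ball$. Then, for each $r$, it computes $\Parity(j_r)$ of $x'$ into the last extra qubit, applies a controlled-$Z$ gate between that qubit and the $r$-th one, and uncomputes the parity.

Thus, for every $\phi\in\mathcal H$, the amplitude of $\ket y\ket{E(x')}$ in $A\Enc\phi$ equals the amplitude of $\ket{y;x'}$ in $\phi$. If $\psi$ and $U\psi$ both lie in $\mathcal H$, it follows that $\widehat UA\Enc\psi=A\Enc U\psi$. The required circuit is $A^{-1}\widehat UA$. It consists of $O(k)$ circuits from Lemma~\ref{lem:reversible} and $O(1)$ further one- and two-qubit gates.
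\end{proof}

\subsection{Sparse Quantum Circuits}

The same argument applies to ordinary qubits.

\begin{corollary}
Consider a circuit of $T$ two-qubit gates on $M$ qubits whose state, initially and after every gate, is supported on strings of weight at most $F$. For either choice of $(q,g)$ in Theorem~\ref{thm:fermion}, it can be simulated exactly on the encoded input with $q$ qubits and $T\cdot\tO(g)$ gates.
\end{corollary}

\begin{proof}
Simulate each gate by $A^{-1}\widehat UA$ with $k=2$, omitting the sign $s(x)$ from $A$ and letting $\widehat U$ be the gate itself.
\end{proof}

\section{Lower Bounds for Linear Encodings}\label{sec:lb}

In this section, we show that linear encodings cannot achieve our bounds. An encoding is \emph{linear} if it maps $\ket x$ to $\ket{Gx}$ for a matrix $G\in\mathbb F_2^{q\times M}$. We allow any number of additional workspace qubits that start and end in $\ket0$, and do not count them in $q$.

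\begin{theorem}
For every linear encoding of $\mathcal H$ with $q<M$, there is a mode $j$ such that every circuit implementing $(-1)^{a_j^\dagger a_j}$ touches more than $F$ of the $q$ qubits.
\end{theorem}

\begin{proof}
Since $q<M$, some column $j$ of $G$ is a sum of other columns. Suppose that a circuit for this mode touches only a set $Q$ of at most $F$ of the $q$ qubits. Restricted to the rows in $Q$, column $j$ is still in the span of the other columns. This span has dimension at most $F$, so the restricted column is a sum of at most $F$ of them. In other words, there is an $x\in\Ball$ with $x_j=0$ and $(Gx)|_Q=(Ge_j)|_Q$. The circuit receives the same input on $\ket{Gx}$ and on $\ket{Ge_j}$, so it multiplies both by the same phase. However, the required phases are $+1$ and $-1$.
\end{proof}

\end{document}
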